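\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,lmodern,hyperref}

\title[Concentration under a Lyapunov condition]{Concentration for non-Lipschitz observables from a two-point inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\begin{abstract}
A short proof is given of the Gaussian-exponential concentration theorem of Guillin and Joulin for reversible Markov processes. We read their Lyapunov condition as a bound on the mean cost of a transition. One inequality between two points of the state space then lets Herbst's argument run as in the Lipschitz case. The proof needs no Donsker-Varadhan information and no approximation of the observable, and it is the same for diffusions and jump processes.
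\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

A probability measure $\mu$ concentrates through a function $f$, called an observable, when large values of $f-\mu(f)$ are unlikely:
$$
\mu\big(f-\mu(f)>r\big)\le e^{-\alpha(r)},\qquad r\ge0,
$$
for some rate $\alpha$ growing to infinity. Suppose that $\mu$ is reversible for a Markov process with generator $\cL$ and carr\'e du champ $\Gamma$. If an entropic (modified log-Sobolev) inequality holds and $\Gamma(f,f)$ is bounded, Herbst's argument produces a quadratic rate; see the lecture notes \cite{ledoux}. Boundedness of $\Gamma(f,f)$ is a Lipschitz assumption, and it fails for observables as basic as the squared norm of a Gaussian vector. Ollivier \cite{ollivier} relaxed it for positively curved chains. Guillin and Joulin \cite{GJ} then replaced it by the Lyapunov condition
\begin{equation}
\label{eq:lyap}
\Gamma(f,f)+a\,\frac{\cL V}{V}\le b,
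\end{equation}
where $V$ is a positive function, and obtained a rate which is quadratic for small $r$ and linear for large $r$. Their theorem is the subject of this note.

The proof in \cite{GJ} goes through the Donsker-Varadhan information $I(\cdot\,|\mu)$. It starts from the inequality $\int(-\cL V/V)\,d\nu\le I(\nu|\mu)$, taken in general from large deviation theory, cf.\ \cite[Lemma 5.6]{GLWY}. A first application of this inequality and of \eqref{eq:lyap} bounds the information of the tilted measure $e^{\lambda f}\mu/\mu(e^{\lambda f})$ in terms of itself. A second application feeds the result into Herbst's argument. The computations are written for jump processes, and $f$ is made bounded by an approximation procedure. A semigroup proof, also in \cite{GJ}, rests on the same information inequality. That inequality has direct proofs for diffusions \cite{BBCG}, \cite[Remark 3.2]{GJ} and for jump processes \cite{liu}, but using them leaves the rest of the argument unchanged. We are not aware of any other proof of the theorem.

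Our starting point is that both terms on the left of \eqref{eq:lyap} are infinitesimal means over a transition $x\to y$. We therefore merge them into one cost,
\begin{equation}
\label{eq:cost}
c(x,y):=\frac12\,\big(f(y)-f(x)\big)^2+a\left(\frac{V(y)}{V(x)}-1\right).
\end{equation}
Condition \eqref{eq:lyap} says that the process pays on average at most $b$ per unit of time. For instance, take $f(x)=x$, $V(x)=2^x$ and $a=1$ on the integers. A step up costs $3/2$ and a step down is free, so the rate of downward steps may be as large as one likes. By reversibility, Herbst's argument only sees a weighted sum of the costs of $x\to y$ and $y\to x$. The two ratios of $V$ in that sum have product one, and the arithmetic-geometric mean inequality eliminates them. Thus $V$ disappears before any integral is taken. The Lyapunov condition is used once, there is no information functional to estimate, and the type of the process plays no role. Cutting $f$ at the deviation level also makes approximation unnecessary.

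The elementary tools are known. The symmetrized bound on exponential differences is standard in discrete concentration \cite{BG,chatterjee}, and the pair $(X_0,X_t)$ serves as a substitute for the chain rule in \cite{AS,HT}. Eliminating $V$ by symmetry is the mechanism behind Hardy inequalities for Dirichlet forms \cite{fitz,liu}. The version closest to ours is that of Bogdan, Dyda and Kim \cite{BDK}, who also work at a fixed time and conclude by Fatou's lemma. Our last step is Herbst's, as in \cite{GJ}. What we add is the cost \eqref{eq:cost} and the pointwise inequality \eqref{eq:twopoint}, which lead directly to that step.

Section~\ref{sect:prelim} fixes the definitions. In section~\ref{sect:result} we prove the main theorem of \cite{GJ} with its original constants, and then its companion under a Beckner-type inequality. Section~\ref{sect:ex} contains two illustrations. Statements of \cite{GJ} are quoted and numbered as in the arXiv version.

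\section{Preliminaries}
\label{sect:prelim}

\subsection{Functional inequalities}
Let $(X_t)_{t\ge0}$ be a c\`adl\`ag Markov process on a Polish space $\X$, with semigroup $(P_t)_{t\geq 0}$ and reversible probability measure $\mu$. The process is always started from $\mu$, so that $(X_0,X_t)$ and $(X_t,X_0)$ have the same law. We write $\mu(f):=\int f\,d\mu$, and $\cD_2(\cL)$ for the domain of the generator in $L^2(\mu)$. The Dirichlet form is
\begin{equation}
\label{eq:form}
\cE_\mu(f,g):=\lim_{t\to0}\frac1{2t}\,\E\big[(f(X_t)-f(X_0))\,(g(X_t)-g(X_0))\big].
\end{equation}
Its domain $\cD(\cE_\mu)$ is the usual one: the functions $f\in L^2(\mu)$ for which the (monotone) limit $\cE_\mu(f,f)$ is finite, cf.\ \cite[Lemma 1.3.4]{FOT}. It contains $\cD_2(\cL)$ and is stable under composition with Lipschitz functions. For $f\in\cD_2(\cL)$, the carr\'e du champ is $\Gamma(f,f):=\frac12\cL(f^2)-f\cL f$, where $\cL(f^2)$ is taken in $L^1(\mu)$. Expanding the square shows that this definition reads
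\begin{equation}
\label{eq:gamma}
\Gamma(f,f)=\lim_{t\to0}\frac1{2t}\,\E\big[(f(X_t)-f(X_0))^2\,\big|\,X_0=\cdot\,\big]\quad\text{in }L^1(\mu).
\end{equation}

We use the two inequalities of \cite{GJ}, with the same normalizations. Each is required for all positive $h$ such that both arguments of $\cE_\mu$ lie in $\cD(\cE_\mu)$.

$(i)$ The entropic inequality with constant $\rho_0>0$:
\begin{equation}
\label{eq:mlsi}
\rho_0\Ent_\mu(h)\le\cE_\mu(h,\log h),\qquad \Ent_\mu(h):=\mu(h\log h)-\mu(h)\log\mu(h).
\end{equation}

$(ii)$ The Beckner-type inequality with exponent $p\in(1,2]$ and constant $\alpha_p>0$:
\begin{equation}
\label{eq:beckner}
\alpha_p\,\big(\mu(h^p)-\mu(h)^p\big)\le\frac p2\,\cE_\mu(h,h^{p-1}).
\end{equation}
The case $p=2$ is the Poincar\'e inequality.

\subsection{Diffusion processes and Markov jump processes}
For a diffusion on $\R^d$ whose generator has second order coefficients $\sigma\sigma^*$, and for a jump process with kernel $Q_x(dy)$, one has respectively
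$$
\Gamma(f,f)=\Vert\sigma^*\nabla f\Vert^2
\qquad\text{and}\qquad
\Gamma(f,f)(x)=\frac12\int_\X(f(y)-f(x))^2\,Q_x(dy).
$$
These familiar expressions agree with \eqref{eq:gamma}. Indeed $f(X_t)-f(X_0)$ is, up to an error $O(t)$ in $L^2$, a square integrable martingale with bracket $2\int_0^t\Gamma(f,f)(X_s)\,ds$. In the jump case, \eqref{eq:lyap} is exactly
\begin{equation}
\label{eq:jump}
\int_\X c(x,y)\,Q_x(dy)\le b.
\end{equation}
The explicit formulas are needed only in the examples.

\section{Main results}
\label{sect:result}

A continuous function $V$ is in the extended domain $\cD_e(\cL)$ if there is a measurable function, denoted $\cL V$, such that $s\mapsto\cL V(X_s)$ is almost surely locally integrable and $V(X_t)-V(X_0)-\int_0^t\cL V(X_s)\,ds$ is a local martingale. The observables are those of \cite[Definition 3.3]{GJ}.

\begin{defi}
Given $a,b>0$ and a positive $V\in\cD_e(\cL)$, the class $\cL_V(a,b)$ consists of the functions $f\in\cD_2(\cL)$ which satisfy \eqref{eq:lyap} $\mu$-almost everywhere.
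\end{defi}

From now on $f\in\cL_V(a,b)$ is fixed and $c$ is the cost \eqref{eq:cost}. The first lemma is the general form of \eqref{eq:jump}. If $V\in\cD_2(\cL)$ and $\inf V>0$, it is immediate from the definitions of $\Gamma$ and $\cL$. The classical Feynman-Kac supermartingale gives it for every $V$, with no integrability assumption.

\begin{lemma}
\label{lem:cost}
For every bounded measurable $h\ge0$,
$$
\limsup_{t\to0}\frac1t\,\E\big[h(X_0)\,c(X_0,X_t)\big]\le b\,\mu(h).
$$
\end{lemma}

\begin{proof}
Put $\gamma:=\Gamma(f,f)$, $R_t:=V(X_t)/V(X_0)$ and $A_t:=\int_0^t\gamma(X_s)\,ds$. By the product rule, $N_t:=R_t\,e^{(A_t-bt)/a}$ has drift $N_t\,(\cL V/V+(\gamma-b)/a)(X_t)\le0$. It is thus a positive local supermartingale with $N_0=1$, whence $\E[N_t\,|\,X_0]\le1$. Since $e^{A_t/a}\ge1+A_t/a$, we get
$$
\frac at\,\E\big[h(X_0)(R_t-1)\big]\le\frac{a\,(e^{bt/a}-1)}{t}\,\mu(h)-\E\Big[h(X_0)\,R_t\,\frac{A_t}t\Big].
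$$
As $t\to0$, right-continuity gives $R_t\to1$ almost surely. Also $A_t/t\to\gamma(X_0)$ in $L^1$: this is clear for bounded continuous $\gamma$, and extends to $\gamma\in L^1(\mu)$ by density and stationarity. By Fatou's lemma, the upper limit of the right-hand side is at most $b\,\mu(h)-\mu(h\gamma)$. By \eqref{eq:gamma}, the quadratic part of $c$ contributes $\mu(h\gamma)$.
\end{proof}

Now fix a deviation level $r>0$ (the bounds below are trivial for $r=0$), and set, for $\lambda>0$,
$$
g:=\min\{f-\mu(f),\,r\},\qquad Z_\lambda:=\mu(e^{\lambda g}),\qquad L_\lambda:=\lambda^{-1}\log Z_\lambda .
$$
Both $g$ and $e^{\lambda g}$ are Lipschitz functions of $f$, so they belong to $\cD(\cE_\mu)$. Since $g$ is integrable and bounded above, $L_\lambda$ is continuously differentiable and tends to $\mu(g)\le0$ as $\lambda\to0$. Markov's inequality bounds $\mu(g=r)$ by $e^{-\lambda r}Z_\lambda$, hence
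\begin{equation}
\label{eq:markov}
L_\lambda\le r/2\quad\Longrightarrow\quad\mu\big(f-\mu(f)>r\big)\le e^{-\lambda r/2}.
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}
\label{lem:key}
For $0<\lambda<2/\sqrt a$,
$$
\cE_\mu(e^{\lambda g},\lambda g)\le\frac{4b\lambda^2}{4-a\lambda^2}\,Z_\lambda .
$$
\end{lemma}

\begin{proof}
All real numbers $u,v$ satisfy
$$
4\,(e^{u/2}-e^{v/2})^2\le(u-v)(e^u-e^v)\le(u-v)^2\,\frac{e^u+e^v}2,
$$
by the Cauchy-Schwarz inequality for $\int_v^ue^{s/2}ds$ and the trapezoid bound for $\int_v^ue^sds$. Given $x,y\in\X$, take $u=\lambda g(x)$ and $v=\lambda g(y)$. Then
$$
|u-v|\le\lambda\,|f(x)-f(y)|
\qquad\text{and}\qquad
e^u\,\frac{V(y)}{V(x)}+e^v\,\frac{V(x)}{V(y)}\ge2e^{(u+v)/2}.
$$
This gives the two-point inequality
\begin{equation}
\label{eq:twopoint}
\begin{aligned}
e^u\,c(x,y)+e^v\,c(y,x)
&\ge\frac{(u-v)^2}{\lambda^2}\,\frac{e^u+e^v}2-a\,(e^{u/2}-e^{v/2})^2\\
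&\ge\Big(\frac1{\lambda^2}-\frac a4\Big)(u-v)(e^u-e^v).
\end{aligned}
\end{equation}
Take expectations at $(x,y)=(X_0,X_t)$. By reversibility the left-hand side becomes $2\,\E[e^{\lambda g(X_0)}c(X_0,X_t)]$. Dividing by $2t$ and letting $t\to0$, we obtain from lemma~\ref{lem:cost} and \eqref{eq:form} that $bZ_\lambda\ge(\lambda^{-2}-a/4)\,\cE_\mu(e^{\lambda g},\lambda g)$.
\end{proof}

The main theorem of Guillin and Joulin follows at once.

\begin{theo}[{\cite[Theorem 3.6]{GJ}}]
\label{theo:main}
Suppose that the entropic inequality \eqref{eq:mlsi} holds. Let $f\in\cL_V(a,b)$ and $r_{\max}:=8b/(3\rho_0\sqrt a)$. Then
$$
\mu\big(f-\mu(f)>r\big)\le
\begin{cases}
\exp\Big(-\dfrac{3\rho_0r^2}{16b}\Big)&\text{if }0\le r\le r_{\max},\\[3mm]
\exp\Big(-\dfrac r{2\sqrt a}\Big)&\text{if }r\ge r_{\max}.
\end{cases}
$$
\end{theo}

\begin{proof}
For $0<\lambda<2/\sqrt a$, inequality \eqref{eq:mlsi} and lemma~\ref{lem:key} give
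\begin{equation}
\label{eq:herbst}
\frac{d}{d\lambda}L_\lambda=\frac{\Ent_\mu(e^{\lambda g})}{\lambda^2Z_\lambda}\le\frac{4b}{\rho_0\,(4-a\lambda^2)}.
\end{equation}
Hence $L_\lambda\le4b\lambda/(3\rho_0)$ for $\lambda\le1/\sqrt a$. Apply \eqref{eq:markov} with $\lambda=\min\{3\rho_0r/(8b),\,1/\sqrt a\}$. The minimum equals its first entry exactly when $r\le r_{\max}$.
\end{proof}

\begin{remark}
Integrating \eqref{eq:herbst} exactly yields $L_\lambda\le\frac{2b}{\rho_0\sqrt a}\artanh(\lambda\sqrt a/2)$. Choosing $\lambda$ so that this bound equals $r/2$, we find
\begin{equation}
\label{eq:tanh}
\mu\big(f-\mu(f)>r\big)\le\exp\left(-\frac r{\sqrt a}\,\tanh\frac{\rho_0\sqrt a\,r}{4b}\right),\qquad r\ge0.
\end{equation}
This improves theorem~\ref{theo:main}, because $\tanh s\ge\min\{3s/4,1/2\}$ for $s\ge0$. Since $\tanh s\ge s/(1+s)$, it also improves the rate $\rho_0r^2/(4b+2\rho_0\sqrt a\,r)$ given by the semigroup proof in \cite{GJ}.
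\end{remark}

Lemma~\ref{lem:key} also yields the second theorem of \cite{GJ}. As in that paper, we follow the recursion of Aida and Stroock \cite{AS}, in which a step from $\lambda/p$ to $\lambda$ replaces the derivative. Written for $L_\lambda$, it is a telescoping sum.

\begin{theo}
\label{theo:beckner}
Suppose that the Beckner-type inequality \eqref{eq:beckner} holds for some $p\in(1,2]$. Let $f\in\cL_V(a,b)$ and
$$
\lambda_*:=\min\left\{\frac1{2\sqrt a},\ \sqrt{\frac{3p\alpha_p}{8b(p-1)}}\right\}.
$$
Then for all $r\ge0$,
$$
\mu\big(f-\mu(f)>r\big)\le\exp\left(-\min\left\{\frac{3\alpha_pr^2}{8b},\ \frac{\lambda_*r}2\right\}\right).
$$
\end{theo}

\begin{proof}
Let $\theta:=1/p$. Chebyshev's integral inequality for the increasing functions $e^{\theta s}$ and $e^{(1-\theta)s}$ gives the Stroock-Varopoulos type bound (cf.\ \cite{MOS})
$$
(e^{\theta u}-e^{\theta v})(e^{(1-\theta)u}-e^{(1-\theta)v})\le\theta(1-\theta)\,(u-v)(e^u-e^v).
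$$
In view of \eqref{eq:form}, inequality \eqref{eq:beckner} for $h=e^{\lambda g/p}$ therefore implies
$$
\alpha_p\,\big(Z_\lambda-Z_{\lambda/p}^p\big)\le\frac{p-1}{2p}\,\cE_\mu(e^{\lambda g},\lambda g).
$$
Let $0<\lambda\le\lambda_*$. Then $4/(4-a\lambda^2)\le16/15$, and lemma~\ref{lem:key} gives
$$
1-e^{-\lambda(L_\lambda-L_{\lambda/p})}\le\delta:=\frac{8(p-1)b\lambda^2}{15\,p\,\alpha_p}\le\frac15 .
$$
As $-\log(1-\delta)\le\delta/(1-\delta)\le5\delta/4$, it follows that
$$
L_\lambda-L_{\lambda/p}\le\frac{2b}{3\alpha_p}\Big(\lambda-\frac\lambda p\Big).
$$
Summing over $\lambda,\lambda/p,\lambda/p^2,\dots$ yields $L_\lambda\le2b\lambda/(3\alpha_p)$. It remains to apply \eqref{eq:markov} with $\lambda=\min\{3\alpha_pr/(4b),\,\lambda_*\}$.
\end{proof}

\begin{remark}
Theorem 3.11 of \cite{GJ} assumes $\alpha_p\le2b(p-1)/(3pa)$ and gives the rate
$$
\min\left\{\frac{9\alpha_pr^2}{32b},\ r\sqrt{\frac{3p\alpha_p}{32b(p-1)}}\right\}.
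$$
That assumption says precisely that $\lambda_*$ equals the second entry in its definition. Theorem~\ref{theo:beckner} thus contains this result, with $3/8$ in place of $9/32$.
\end{remark}

\section{Examples}
\label{sect:ex}

Many applications are developed in \cite[Section 4]{GJ}. We return to two of them to illustrate the proof.

\subsection{Diffusion processes}
Consider the Ornstein-Uhlenbeck generator $\cL=\Delta-x\cdot\nabla$ on $\R^d$. The measure $\mu$ is standard Gaussian, and $\rho_0=2$ by Gross's inequality \cite{gross}. For $f(x)=\Vert x\Vert^2$ and $V=e^{\kappa f/2}$ with $\kappa\in(0,1)$, condition \eqref{eq:lyap} holds with equality when
$$
a=\frac4{\kappa(1-\kappa)},\qquad b=\frac{4d}{1-\kappa}.
$$
With $\kappa=1/2$, estimate \eqref{eq:tanh} becomes
$$
\mu\big(\Vert x\Vert^2>d+r\big)\le\exp\Big(-\frac r4\tanh\frac r{4d}\Big).
$$
This example also shows that lemma~\ref{lem:key} is sharp. Given $\lambda\in(0,1/2)$, choose $\kappa=\lambda$. Then
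$$
\frac{4b\lambda^2}{4-a\lambda^2}=\frac{4d\lambda^2}{1-2\lambda}=\frac{\lambda^2\,\mu\big(\Vert\nabla f\Vert^2e^{\lambda f}\big)}{\mu(e^{\lambda f})},
$$
and the last quantity is the limit of $\cE_\mu(e^{\lambda g},\lambda g)/Z_\lambda$ as $r\to\infty$.

\subsection{Birth-death processes}
On $\N$, take $V(x)=2^x$ and $a=1$ as in the introduction. If $f\in\cD_2(\cL)$ is $1$-Lipschitz for the usual distance, then $c(x,x+1)\le3/2$ and $c(x,x-1)\le0$. Suppose that the birth rates are bounded by $m$. By \eqref{eq:jump}, we have $f\in\cL_V(1,3m/2)$ whatever the death rates. Under the entropic inequality, \eqref{eq:tanh} gives
$$
\mu\big(f-\mu(f)>r\big)\le\exp\Big(-r\tanh\frac{\rho_0r}{6m}\Big).
$$
Here $V$ moves the cost of each edge from the direction whose rate may be unbounded to the direction whose rate is bounded. By \eqref{eq:twopoint}, the only effect of this transfer on Herbst's argument is to replace $\lambda^{-2}$ by $\lambda^{-2}-a/4$.

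\end{document}
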